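\documentclass{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{Tr}}

\title{Sharp quantum-classical bounds on the thermal properties of ice, liquid water and steam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Accounts of the thermal properties of water rely on postulated quantum numbers, on the harmonic approximation or on the simulation of a chosen potential. Here the entropy of each phase is proved to lie between those of two sets of harmonic oscillators, for any Born-Oppenheimer potential and any temperature, provided exchange is neglected. Both sets have the configurational entropy of the sample. One shares its temperature and the other its momentum variances. The two bounds coincide for harmonic systems at any temperature and for anharmonic systems in the classical limit. Three consequences follow. (i) Integrated heat capacities and latent heats are bracketed by static properties. (ii) The entropy is never below that of oscillators with the same kinetic energies or mean force constants, which turns the $T^3$ law of ice into a lower bound. (iii) For steam the lower bound is 1\% below the tabulated entropy, and for the condensed phases it converts calorimetric data into a minimum degree of molecular order.}

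\begin{document}
\maketitle

\section{Introduction}

Water is neither classical nor harmonic. At room temperature its covalent bonds are frozen in their ground state, its librations are partly excited and its molecules diffuse. A theory of its thermal properties has to cover all these motions at once, in three phases.

Fillaux \cite{Fil} proposed to do so through direct correspondences between calorimetry and quantum measurements. In his matter-field model the molar heat capacity takes the values $0$, $\frac92\mathcal R$ or $9\mathcal R$, where $\mathcal R$ is the gas constant, latent heats count degeneracies, and transition temperatures reflect energy levels. These rules are postulated, and their range is limited. Ice has a nonzero heat capacity below 8 K \cite{Smith}, dilute steam has $4.1\,\mathcal R$ at 373 K \cite{JANAF}, and liquid D$_2$O has about $10\,\mathcal R$. Path-integral simulations are now the most accurate approach \cite{Bore,Cp,Chan}, but each applies to one potential. Harmonic formulas evaluated on a vibrational spectrum \cite{Berens} are more general, but come without an error bound.

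The question is then which correspondences hold for every potential. Two are derived below from Schr\"odinger's equation and Gibbs' distribution. They are inequalities, they contain no adjustable parameter, and neither can be improved in terms of the quantities it involves.

\section{Nuclei in a box}

In mass-weighted coordinates $r$ the Hamiltonian is $\hat H=-\frac12\hbar^2\nabla^2+V(r)$. The potential is real, is bounded below and may include hard walls, and $\tr\,e^{-\beta\hat H}$ is finite for all $\beta=1/k_BT>0$. The eigenfunctions $\psi_m$ are chosen real, with energies $E_m$ and Boltzmann weights $w_m$. The entropy in units of $k_B$ is $S=-\sum w_m\ln w_m$, and the density of configurations is $\varrho=\sum w_m\psi_m^2$. Exchange is neglected, as is usual for water, so the identity of the nuclei only subtracts Gibbs' constant from $S$ and from its bounds.

Let $q_1,\dots,q_f$ be locally Lipschitz functions of $r$ with finite variances, for example normal coordinates or bond lengths. Let $h_i$ be the Shannon entropy of $q_i$ under $\varrho$, conditional on $q_1,\dots,q_{i-1}$. The sum $h=\sum h_i$ is the configurational entropy. Each coordinate has a structural length $\ell_i$ and a thermal length $\lambda_i$, both assumed finite and nonzero:
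\begin{equation}\label{lengths}
\ell_i^2=\frac{e^{2h_i}}{2\pi e},\qquad \lambda_i^2=\beta\hbar^2\langle|\nabla q_i|^2\rangle .
\end{equation}
For a Cartesian coordinate of mass $M$, $\lambda^2=\beta\hbar^2/M$ depends only on the temperature.

The coordinates are called \emph{complete} if they map the configuration space smoothly and invertibly onto an open subset of $\mathbb R^f$ and have finite $\langle p_i^2\rangle$. Here $p_i=-i\hbar\,\partial/\partial q_i$ acts on the wavefunctions normalized with respect to $d^fq$ and extended by zero.

An oscillator with $x=\beta\hbar\omega$ has the entropy $s(x)=x/(e^x-1)-\ln(1-e^{-x})$. Put $y(x)=2x\tanh(x/2)$, and define $x_i$ and $x_i'$ by
\begin{equation}\label{xdef}
y(x_i)=\frac{\lambda_i^2}{\ell_i^2},\qquad \coth\frac{x_i'}{2}=\frac{2\ell_i\langle p_i^2\rangle^{1/2}}{\hbar}.
\end{equation}
The main result is
\begin{equation}\label{main}
S_-\equiv\sum_{i=1}^f s(x_i)\ \le\ S\ \le\ \sum_{i=1}^f s(x_i')\equiv S_+ .
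\end{equation}
The lower bound holds for any coordinates, and the upper bound for complete ones. In terms of the Fisher informations $I_i=\int(\partial\varrho/\partial q_i)^2\varrho^{-1}d^fq$, the upper bound has the stronger form
\begin{equation}\label{refined}
S\le f+\frac12\sum_{i=1}^f\int_0^1\ln\Big\{\ell_i^2\Big[\frac{\langle p_i^2\rangle}{\hbar^2}-\big(\theta-\tfrac12\big)^2I_i\Big]\Big\}d\theta\le S_+ .
\end{equation}

\section{Heat capacities and latent heats}

Calorimetry measures entropy differences. For any two equilibrium states, (\ref{main}) gives
\begin{equation}\label{calor}
S_-^{(2)}-S_+^{(1)}\le\Delta S\le S_+^{(2)}-S_-^{(1)} .
\end{equation}
(i) Along an isobar within one phase, $k_B\Delta S=\int C_P\,dT/T$. (ii) Across a transition, $k_BT\Delta S$ is the latent heat. (iii) At given $T$ and $P$, phase 2 is the more stable if the enthalpy difference divided by $k_BT$ lies below the interval (\ref{calor}), and phase 1 if it lies above. This brackets the transition temperature once the enthalpies are known.

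The interval closes in two opposite limits. For the normal coordinates of a harmonic system, $\ell_i^2=(\hbar/2\omega_i)\coth(\beta\hbar\omega_i/2)$ and $\langle p_i^2\rangle=\omega_i^2\ell_i^2$. Hence $x_i=x_i'=\beta\hbar\omega_i$ and $S_-=S=S_+$ at every temperature. Since the frequencies are arbitrary, both bounds are optimal.

For a smooth anharmonic potential and Cartesian coordinates, both bounds approach the classical entropy $h+\frac f2\ln(e/2\pi\beta\hbar^2)$ as $\hbar\to0$. Moreover, Wigner's expansion \cite{Wigner} gives $\beta\langle p_i^2\rangle=1+\beta\hbar^2I_i/12+O(\hbar^4)$. The mean of $(\theta-\frac12)^2$ is $1/12$, so the gap between (\ref{refined}) and $S_-$ is only of order $\hbar^4$.

\section{Gradual measurement of a coordinate}

The proof compares the sample with an oscillator through two integrals. Put $b=\theta(1-\theta)$ and $z=1/[4\sinh^2(x/2)]$. Then $z+b=(\nu+\theta)(\nu+1-\theta)$ with $\nu=1/(e^x-1)$, so
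\begin{equation}\label{osc}
\int_0^1\frac{d\theta}{z+b}=y(x),\qquad \frac12\int_0^1\ln\Big(1+\frac zb\Big)d\theta=s(x).
\end{equation}
The counterparts of these formulas for the sample are obtained in four steps.

1) \emph{Splitting the entropy.} In an auxiliary Hilbert space with basis $|m\rangle$, define
\[
\phi(r)=\sum_m\sqrt{w_m}\,\psi_m(r)|m\rangle,\qquad \Phi(r)=|\phi\rangle\langle\phi|/\varrho .
\]
Draw $r$ at random from $\varrho$ and write $\E$ for expectations. For any classical data $D$ on $r$, let $\sigma_D=\E[\Phi|D]$, and let $S[D]$ be the mean von Neumann entropy of $\sigma_D$. Without data, $\sigma=\mathrm{diag}(w_m)$ and $S[\emptyset]=S$. Also $S[r]=0$, since $\Phi$ is pure. Therefore
\begin{equation}\label{chain}
S\ge\sum_iS_i,\qquad S_i=S[q_1,\dots,q_{i-1}]-S[q_1,\dots,q_i],
\end{equation}
with equality for complete coordinates. It remains to bound one term $S_i$. From now on $q=q_i$, $\ell=\ell_i$, $\lambda=\lambda_i$ and $Z=(q_1,\dots,q_{i-1})$.

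2) \emph{Two estimation errors.} The least mean-square error on $q$ given $D$ is $v=\E\,\mathrm{Var}(q|D)$. If the estimate may be an operator $\Lambda(D)$ with $\E\|\Lambda\|^2<\infty$, one can define, for $0<\theta<1$,
\begin{equation}\label{edef}
e=\inf_\Lambda\E\,\tr\,\Phi\big[\theta\,\Gamma^\dagger\Gamma+(1-\theta)\Gamma\Gamma^\dagger\big],\qquad \Gamma=q-\Lambda .
\end{equation}
Let $\tau=\E[(q-\E[q|D])\Phi\,|D]$. This Hermitian operator vanishes outside the support of $\sigma_D$. Completing the square in an eigenbasis of $\sigma_D$, with nonzero eigenvalues $\sigma_m$, gives
\begin{equation}\label{square}
v-e=\E\sum_{mn}\frac{|\tau_{mn}|^2}{\theta\sigma_n+(1-\theta)\sigma_m}
=\E\sum_{mn}|\tau_{mn}|^2\,\frac{\sigma_m+\sigma_n}{2\sigma_m\sigma_n}\,\frac{z_{mn}}{z_{mn}+b}.
\end{equation}
The second form follows by symmetrizing in $m$ and $n$, with $z_{mn}=\sigma_m\sigma_n/(\sigma_m-\sigma_n)^2\in(0,\infty]$. Thus $e=e_b$ depends on $\theta$ only through $b$.

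Since $e\ge0$, the limit $b\to0$ shows that the weights multiplying $z_{mn}/(z_{mn}+b)$ add up to at most $v$. Placing the missing weight at $z=0$ gives $e_b=\int b\,(z+b)^{-1}d\mu(z)$, where $\mu$ is a positive measure of mass $v$. By the Cauchy-Schwarz inequality,
\[
\frac{d}{db}\frac{b}{e_b}=\frac{\int(z+b)^{-2}d\mu}{[\int(z+b)^{-1}d\mu]^2}\ge\frac1v .
\]
Hence, unless $e_b$ vanishes for all $b$,
\begin{equation}\label{mono}
b\,(1/e_b-1/v)\ \text{ is a nondecreasing function of } b .
\end{equation}

3) \emph{The sum rule.} Let $\epsilon_b$ be the value of $e_b$ without data. Taking $\langle q\rangle=0$, one has $\tau_{mn}=\sqrt{w_mw_n}\,q_{mn}$ and $v=\sum q_{mn}^2[\theta w_m+(1-\theta)w_n]$, where $q_{mn}=\langle\psi_m|q|\psi_n\rangle$. Then (\ref{square}) gives
\[
\epsilon_b=b\sum_{mn}\frac{q_{mn}^2(w_m-w_n)^2}{\theta w_n+(1-\theta)w_m}.
\]
This is positive, because $q$ has a continuous distribution and so cannot commute with $\hat H$. Integration yields
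\begin{equation}\label{sum}
\int_0^1\frac{\epsilon_b}{b}\,d\theta=\beta\sum_{mn}q_{mn}^2(w_m-w_n)(E_n-E_m)\le\lambda^2 .
\end{equation}
For bounded $q$ the last step is an equality, by the Thomas-Reiche-Kuhn rule $[q,[\hat H,q]]=\hbar^2|\nabla q|^2$. Truncation and Fatou's lemma give the inequality for unbounded $q$, since every term is nonnegative.

4) \emph{A noisy record.} Let the data be $Z$ and the signal $Y_t=tq+W_t$, where $W$ is an independent Wiener process. The parameter $t$ measures precision. The likelihood $\exp(qY_t-tq^2/2)$ shows that earlier values of the signal add no information. Write $v(t)$ and $e_b(t)$ for the errors, and put $u=t+\ell^{-2}$.

An estimate made at $t$ can be averaged with $(Y_{t'}-Y_t)/(t'-t)$, whose error is independent of it and has variance $1/(t'-t)$. With the best weights the inverse errors add. Consequently
\begin{equation}\label{add}
\delta(t)\equiv\frac1{v(t)}-u\ \text{ is nondecreasing},\qquad \frac1{e_b(t)}\ge t+\frac1{\epsilon_b}.
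\end{equation}

The errors determine both entropies:
\begin{equation}\label{immse}
\int_0^\infty\Big(v-\frac1u\Big)dt=0,\qquad S_i=\frac12\int_0^1d\theta\int_0^\infty(v-e_b)\,dt .
\end{equation}
The first identity is classical \cite{GSV}. The mutual information between $q$ and $Y_t$ given $Z$ equals $\frac12\int_0^tv$. It also equals $h(q+W_t/t\,|Z)-\frac12\ln(2\pi e/t)$, which is $\frac12\ln(t\ell^2)+o(1)$ at large $t$.

For the second identity, first restrict all states and estimates to the algebra spanned by the identity and the $|m\rangle\langle n|$ with $m,n\le d$. Bayes' rule gives the filtering equation $d\sigma=\tau\,dB$, where $dB=dY-\E[q|D]dt$ is a Wiener increment \cite{LS}. The support of $\sigma$ is constant, since the likelihood is positive, and on this support the entropy is smooth and bounded. It\^o's formula and (\ref{square}) then give
\[
-\frac{dS[Z,Y_t]}{dt}=\frac12\E\sum_{mn}|\tau_{mn}|^2\frac{\ln\sigma_m-\ln\sigma_n}{\sigma_m-\sigma_n}=\frac12\int_0^1(v-e_b)\,d\theta .
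\]
As $t\to\infty$ the signal reveals $q$, and $\sigma\to\sigma_{Z,q}$ by martingale convergence. This proves the identity at finite $d$.

Now let $d\to\infty$. The restricted errors decrease to $e_b$, because the restricted estimates are dense for the quadratic form (\ref{edef}). The quantity $S_i$ is the mean relative entropy of $\sigma_{Z,q}$ with respect to $\sigma_Z$, so it is the increasing limit of its restricted values \cite{OP}. Monotone convergence completes the proof of (\ref{immse}).

\section{The two bounds}

The lower bound uses one elementary fact twice. Suppose that $K$ changes sign at most once, from negative to positive, and that $\int K\ge0$. If a weight $F$ is at most $F_*\ge0$ where $K<0$, and at least $F_*$ where $K>0$, then
\begin{equation}\label{cross}
\textstyle\int FK\ge F_*\int K\ge0 .
\end{equation}

Define $\zeta(b)=b\ell^2/\epsilon_b-b$, so that (\ref{add}) reads $1/e_b\ge u+\zeta(b)/b\ell^2$. For an oscillator $\zeta$ is the constant $z$. In general it need be neither positive nor monotonic, so it is replaced by its nondecreasing envelope
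\[
\bar\zeta(b)=\max\Big\{0,\ \sup_{b'\le b}\zeta(b')\Big\}.
\]
Take $b'\le b$ with $\zeta(b')>0$, and put $a=\zeta(b')/b\ell^2$ and $\alpha=1-b'/b$. By (\ref{mono}) and (\ref{add}),
\[
\frac1{e_b}\ge\frac1v+\frac{b'}b\Big(\frac1{e_{b'}}-\frac1v\Big)\ge u+a+\alpha\delta>0 .
\]
The resulting bound on $e_b$ also holds if $e_b=0$. It can be rewritten as
\begin{equation}\label{point}
v-e_b\ge\frac1u-\frac1{u+a}-K+\alpha FK,
\end{equation}
where
\[
K=\frac1u-v=\frac{\delta}{u(u+\delta)},\qquad F=\frac{u(u+\delta)}{(u+a)(u+a+\alpha\delta)} .
\]
By (\ref{immse}), $\int K\,dt=0$. By (\ref{add}), $K$ either vanishes or changes sign once, from negative to positive, at some $u_*$. The weight $F$ increases with $\delta$, and at $\delta=0$ it equals $u^2/(u+a)^2$, which increases with $u$. So (\ref{cross}) applies with $F_*=u_*^2/(u_*+a)^2$.

The integral of (\ref{point}) over $t$ is therefore at least $\ln(1+a\ell^2)=\ln[1+\zeta(b')/b]$. It is also nonnegative, since $e_b\le v$. Optimizing over $b'$ gives
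\begin{equation}\label{env}
S_i\ge\frac12\int_0^1\ln\Big(1+\frac{\bar\zeta(b)}b\Big)d\theta .
\end{equation}

Now let $z$ correspond to $x_i$. From (\ref{sum}), (\ref{xdef}) and (\ref{osc}),
\[
\int_0^1\frac{d\theta}{\bar\zeta+b}\le\int_0^1\frac{d\theta}{\zeta+b}\le\frac{\lambda^2}{\ell^2}=\int_0^1\frac{d\theta}{z+b}.
\]
Thus $\tilde K=(z+b)^{-1}-(\bar\zeta+b)^{-1}$ has a nonnegative integral. It has the sign of $\bar\zeta-z$, which is nondecreasing in $b$. The inequality $\ln X\ge1-1/X$, followed by (\ref{cross}) with the weight $z+b$, gives
\[
\int_0^1\ln\frac{\bar\zeta+b}{z+b}\,d\theta\ge\int_0^1(z+b)\tilde K\,d\theta\ge0 .
\]
With (\ref{env}) and (\ref{osc}), this is $S_i\ge s(x_i)$. Summing over $i$ proves $S\ge S_-$.

For the upper bound, take complete coordinates and write $p=p_i$ and $I=I_i$. Let $\Psi=\phi\,G_t(Y-tq)^{1/2}$, where $G_t$ is the centered Gaussian density of variance $t$. Decompose $\partial_q\Psi=\kappa\Psi+\chi$, with $\chi$ orthogonal to $\Psi$ at each point. The function $\kappa$ is real, since $\Psi$ is. With integrals over $Y$ and all coordinates,
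\[
4\int\kappa^2\|\Psi\|^2=I+t,\qquad \int\|\chi\|^2=\frac{\langle p^2\rangle}{\hbar^2}-\frac I4 .
\]
An estimate $\Lambda(Z,Y)$ does not depend on $q$. Expanding $\int\partial_q\langle\Psi|\Gamma\Psi\rangle=0$ therefore gives
\[
-1=\int\Big[\langle2\theta\kappa\Psi+\chi\,|\,\Gamma\Psi\rangle+\langle\Gamma^\dagger\Psi\,|\,2(1-\theta)\kappa\Psi+\chi\rangle\Big].
\]
The Cauchy-Schwarz inequality with weights $\theta$ and $1-\theta$ yields
\begin{equation}\label{vt}
\frac1{e_b}\le t+I+\frac1b\int\|\chi\|^2=t+\frac1b\Big[\frac{\langle p^2\rangle}{\hbar^2}-\big(\theta-\tfrac12\big)^2I\Big].
\end{equation}
Insert this in (\ref{immse}) and use $\int_0^1\ln b\,d\theta=-2$. Summing over $i$ gives the first inequality of (\ref{refined}).

For scalar estimates $\chi$ drops out of the same argument, so $1/v\le t+I$. By (\ref{immse}) this implies $\ell^2I\ge1$. The argument of the logarithm in (\ref{refined}) is then at most $z'+b$, where $z'=\ell^2\langle p^2\rangle/\hbar^2-\frac14\ge0$ corresponds to $x_i'$. By (\ref{osc}) this proves the second inequality of (\ref{refined}), and with it (\ref{main}).

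\section{The phases of water}

\subsection{Ice Ih}

Treat each proton arrangement allowed by the ice rules as a separate well. The entropy is then the mixing entropy of the arrangements, close to Pauling's $\ln\frac32$ per molecule \cite{Pauling}, plus the mean entropy of a well. The latter obeys (\ref{main}), and it can also be bounded by spectroscopic data alone.

Take any orthonormal set of mass-weighted displacements $q_i$. The linear-response spectrum of $q=q_i$ gives the weight $(w_m-w_n)(E_n-E_m)q_{mn}^2/\hbar^2$ to the value $x=\beta|E_n-E_m|$. These weights add up to one. Denote their averages by a bar, and put $\gamma(x)=\frac x2\coth\frac x2$. Since $|p_{mn}|=|(E_n-E_m)q_{mn}|/\hbar$,
\begin{equation}\label{moments}
\frac{\lambda^2}{\ell^2}\le\lambda^2I\le\overline{y(x)},\qquad \beta\langle p^2\rangle=\overline{\gamma(x)},\qquad (\beta\hbar\Omega)^2=\overline{x^2}.
\end{equation}
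The second inequality is the bound $I\le2\hbar^{-2}\sum|p_{mn}|^2(w_m-w_n)^2/(w_m+w_n)$ of Braunstein and Caves \cite{BC}. The last relation holds for smooth $V$ without walls, with the mean force constant $\Omega^2=\langle\partial^2V/\partial q^2\rangle$.

The function $\gamma=1+\sum_{j\ge1}2x^2/(x^2+4\pi^2j^2)$ is concave in $x^2$. In turn, $y$ is concave in $\gamma$. Indeed
\[
\frac{dy}{d\gamma}=4\tanh^2\frac x2\ \frac{\sinh x+x}{\sinh x-x},
\]
and the derivative of this expression has the sign of $\cosh2x-1-x^2-\frac x2\sinh2x$, which has no positive Taylor coefficient.

Define $x_i^{\rm sp}$ by $y(x_i^{\rm sp})=\overline{y(x)}$, and $x_i^{\rm kin}$ by $\gamma(x_i^{\rm kin})=\beta\langle p_i^2\rangle$. Jensen's inequality and (\ref{moments}) give $x_i\le x_i^{\rm sp}\le x_i^{\rm kin}\le\beta\hbar\Omega_i$, so
\begin{equation}\label{ice}
S\ge\sum_is(x_i^{\rm sp})\ge\sum_is(x_i^{\rm kin})\ge\sum_is(\beta\hbar\Omega_i).
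\end{equation}
At a given temperature, harmonic oscillators thus have the least entropy compatible with given kinetic energies, such as those measured by neutron Compton scattering. The same holds for given mean force constants. Double wells and tunneling are allowed.

Suppose that the mean force constants have three acoustic branches with $\Omega\le c|\mathbf k|$, as expected for translation-invariant forces of short range. In a large volume $\mathcal V$, (\ref{ice}) gives
\begin{equation}\label{debye}
\frac S{\mathcal V}\ge3\int_{\rm zone}\frac{d^3k}{(2\pi)^3}\,s(\beta\hbar c|\mathbf k|)\simeq\frac{2\pi^2}{15}\Big(\frac{k_BT}{\hbar c}\Big)^3,
\end{equation}
where the last step omits only terms exponentially small in $1/T$. This is Debye's law with Debye's coefficient, obtained without expanding in the anharmonicity. Together with the third law for each well, it excludes the vanishing heat capacity below 8 K proposed in \cite{Fil}.

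\subsection{Liquid water}

In a fluid the stiff bonds tumble, so molecular coordinates are better suited than Cartesian ones. Describe each of the $N$ molecules by its center of mass, by three shape coordinates, which walls confine to intact bent geometries, and by the unit quaternion $\mathbf n$ of a body frame. The two signs of $\mathbf n$ and the two labelings of the protons are counted as distinct, and $\ln(4^NN!)$ is subtracted from $S$. Besides exchange, this neglects only those Feynman paths along which a molecule makes a full turn. The derivation of (\ref{main}) is unchanged on this configuration space.

Let $\lambda_T^2=\beta\hbar^2/M$, with $M$ the molecular mass, and let $\lambda_R^2=\frac13\beta\hbar^2\sum_{j=1}^4\langle|\nabla n_j|^2\rangle$. Let $h_{\rm ext}$ be the joint Shannon entropy of all centers and quaternions. The order per molecule,
\[
J=\ln(2\pi^2\mathcal V)-h_{\rm ext}/N\ge0,
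\]
vanishes when positions and orientations are uniform and independent.

A quaternion lies on a sphere, whereas (\ref{main}) needs coordinates with a joint density. To obtain them, attach to each molecule an independent fictitious oscillator $\xi$ with $x=2$ and thermal length $\lambda_R$. Its entropy is $s(2)$ and its variance is $\langle\xi^2\rangle=\lambda_R^2/y(2)$. The centers, the shapes and the four-vectors $\mathbf X=e^\xi\mathbf n$ are complete coordinates for the enlarged system, so both bounds apply to it.

The lower bound can be made explicit. Jensen's inequality in (\ref{osc}) gives $s\ge1-\frac12\ln y$, so each coordinate contributes at least $h_i+\frac12\ln(e/2\pi\lambda_i^2)$. Keep only the centers and the $\mathbf X$'s. Since $d^4X=e^{4\xi}d\xi\,d\mathbf n$ and $\langle\xi\rangle=0$, their joint entropy is $h_{\rm ext}+\frac N2\ln(2\pi e\langle\xi^2\rangle)$. The four squared thermal lengths of $\mathbf X$ have the arithmetic mean $\lambda_R^2e^{2\langle\xi^2\rangle}$, which bounds their geometric mean. Subtracting $Ns(2)+\ln(4^NN!)$ gives, for large $N$,
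\begin{equation}\label{fluid}
\frac SN\ge S_0-J,\qquad S_0=4+\ln\frac{\mathcal V/N}{16\pi\lambda_T^3\lambda_R^3}-\eta ,
\end{equation}
where $\eta=s(2)-1+\frac12\ln y(2)+4\langle\xi^2\rangle<0.016+1.32\,\lambda_R^2$. This holds for flexible quantum molecules with arbitrary interactions, in all three phases.

For a rigid molecule, $6k_BT\lambda_R^2$ is the sum of the three rotational constants, namely 51.7 cm$^{-1}$ for H$_2$O. Table \ref{tab} uses this value as an estimate of the exact average. An error of 5\% in it would shift $S_0$ by 0.08.

Calorimetry then sets a minimum on the order. In the liquid at its boiling point $J\ge5.5$, so correlations reduce the effective number of positions and orientations per molecule by a factor of at least $e^{5.5}\approx240$. This is the counterpart of the link between latent heat and degeneracy sought in \cite{Fil}.

\begin{table}
\caption{\label{tab}Equation (\ref{fluid}) for H$_2$O at normal pressure. Molar volumes and entropies are from \cite{JANAF,WP,FW}. The entropy of ice includes the residual term.}
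\begin{center}
\begin{tabular}{llllll}
 & $T$ (K) & cm$^3$ mol$^{-1}$ & $S_0$ & $S/N$ & $J$\\
\hline
Steam (ideal gas) & 373.15 & 30620 & 23.36 & 23.61 & $0$\\
Liquid & 373.15 & 18.80 & 15.97 & 10.45 & $\ge5.5$\\
Liquid & 273.15 & 18.02 & 14.97 & 7.62 & $\ge7.3$\\
Ice Ih & 273.15 & 19.65 & 15.06 & 4.97 & $\ge10.0$\\
\end{tabular}
\end{center}
\end{table}

\subsection{Steam}

In dilute steam $J=0$, so (\ref{fluid}) can be tested directly. At 373.15 K, $\lambda_T=0.0849$ \AA, $\lambda_R^2=0.0332$ and $\eta=0.06$. The bound is $S/N\ge23.36$, against the tabulated value 23.61, a difference of 1\%. Of the gap of 0.25, about 0.15 comes from using the arithmetic mean of the rotational constants in place of their geometric mean, and 0.06 from the fictitious oscillator.

\section{Remarks}

The upper bound contains two earlier ones. Replacing $\ell_i^2$ by the variance of $q_i$, which is at least as large, gives the Gaussian maximum-entropy bound in these coordinates \cite{WGC}. That bound is not exact for a classical anharmonic system. Dropping $I_i$ from (\ref{refined}) gives the logarithmic Sobolev inequality for mixed states \cite{DFLP,Rumin}, which overestimates the entropy by $1-\ln2$ for every frozen vibration. The bound of Frank and Lieb \cite{FL} uses the Shannon entropy of the momenta. It is not implied by (\ref{main}), but it has the same excess for a frozen vibration.

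The closest lower bounds come from quantum information theory. The quantum Stam and isoperimetric inequalities \cite{HKV,DT} are tight for oscillators only at high temperature. Bounds tight for many modes at any temperature follow from the recent proof of the entropy photon-number inequality \cite{EPnI}, and from the minimum-output-entropy theorem of Beigi and Mehrabi \cite{BM}. As stated, these treat all modes alike. Their weak-noise limit gives, for a Gibbs state, $S\ge f\,s(\bar x)$, where $\bar x$ is the mean of the $\beta\hbar\Omega_i$. This single Einstein term is exponentially small in cold ice. By convexity of $s$, it is implied by the weakest member of (\ref{ice}). Related bounds on entanglement in terms of second moments are given in \cite{GA}. To my knowledge, no earlier bound in either direction is exact both for quantum oscillators and for classical anharmonic matter.

Several tools are borrowed. The link between information and estimation error, and the single crossing of $v$, are due to Guo and co-workers \cite{GSV,GWSV}. The noisy record is Eldan's stochastic localization \cite{Eldan}. The quadratic forms in (\ref{square}) are monotone metrics \cite{Petz}, whose integral over $\theta$ is also used in \cite{EPnI}. Integrals like (\ref{osc}) appear in \cite{Rubboli}. Inequality (\ref{vt}) is an operator form of van Trees' inequality, and $\ell^2I\ge1$ is Stam's. The new steps are the operator identity in (\ref{immse}), the bound (\ref{vt}), and the envelope argument based on (\ref{mono}). The classical analogue of (\ref{fluid}) underlies the correlation expansions of the entropy of water \cite{LK}.

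The limits of the result should be stated. It brackets integrated heat capacities and does not give $C_P$ in closed form. The $\ell_i$ are many-body quantities, whereas diffraction measures only pair correlations. The width of the bracket has not been evaluated here for real ice or liquid water, and no claim is made to exceed simulations in numerical accuracy.

\section{Conclusion}

A single correspondence between quantum and calorimetric properties holds for ice, liquid water and steam, and it follows from ordinary statistical mechanics. At a given configurational entropy, harmonic oscillators have the least thermodynamic entropy for a given temperature and the greatest for given momentum variances. (i) This brackets integrated heat capacities and latent heats, and the bracket closes in the harmonic and classical limits. (ii) It turns spectra, kinetic energies and mean force constants into lower bounds on the entropy of ice. (iii) It ties the entropy of each phase to its molecular order. The bounds (\ref{main}) use no property specific to water, so they apply to any substance in which nuclear exchange is negligible.

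\begin{thebibliography}{99}
\bibitem{Fil} Fillaux F., arXiv:2103.08305 (2021).
\bibitem{Smith} Smith S. J. \textit{et al.}, J. Chem. Thermodyn. \textbf{39} (2007) 712.
\bibitem{JANAF} Chase M. W., \textit{NIST-JANAF Thermochemical Tables}, 4th edition (1998).
\bibitem{Bore} Bore S. L. and Paesani F., Nat. Commun. \textbf{14} (2023) 3349.
\bibitem{Cp} \textit{Computation of the heat capacity of water from first principles}, arXiv:2509.19765 (2025).
\bibitem{Chan} Chan K.-T. \textit{et al.}, arXiv:2607.08957 (2026).
\bibitem{Berens} Berens P. H., Mackay D. H. J., White G. M. and Wilson K. R., J. Chem. Phys. \textbf{79} (1983) 2375.
\bibitem{Wigner} Wigner E., Phys. Rev. \textbf{40} (1932) 749.
\bibitem{GSV} Guo D., Shamai S. and Verd\'u S., IEEE Trans. Inf. Theory \textbf{51} (2005) 1261.
\bibitem{LS} Liptser R. S. and Shiryaev A. N., \textit{Statistics of Random Processes I} (Springer, 2001), chapter 8.
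\bibitem{OP} Ohya M. and Petz D., \textit{Quantum Entropy and Its Use} (Springer, 1993), chapter 5.
\bibitem{Pauling} Pauling L., J. Am. Chem. Soc. \textbf{57} (1935) 2680.
\bibitem{BC} Braunstein S. L. and Caves C. M., Phys. Rev. Lett. \textbf{72} (1994) 3439.
\bibitem{WP} Wagner W. and Pru\ss\ A., J. Phys. Chem. Ref. Data \textbf{31} (2002) 387.
\bibitem{FW} Feistel R. and Wagner W., J. Phys. Chem. Ref. Data \textbf{35} (2006) 1021.
\bibitem{WGC} Wolf M. M., Giedke G. and Cirac J. I., Phys. Rev. Lett. \textbf{96} (2006) 080502.
\bibitem{DFLP} Dolbeault J., Felmer P., Loss M. and Paturel E., J. Funct. Anal. \textbf{238} (2006) 193.
\bibitem{Rumin} Rumin M., Duke Math. J. \textbf{160} (2011) 567.
\bibitem{FL} Frank R. L. and Lieb E. H., Ann. Henri Poincar\'e \textbf{13} (2012) 1711.
\bibitem{HKV} Huber S., K\"onig R. and Vershynina A., J. Math. Phys. \textbf{58} (2017) 012206.
\bibitem{DT} De Palma G. and Trevisan D., Commun. Math. Phys. \textbf{360} (2018) 639.
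\bibitem{EPnI} OpenAI, \textit{The entropy photon-number inequality}, preprint, github.com/openai/math (2026).
\bibitem{BM} Beigi S. and Mehrabi H., arXiv:2610.28902 (2026).
\bibitem{GA} Gao Y. and Adesso G., arXiv:2611.22915 (2026).
\bibitem{GWSV} Guo D., Wu Y., Shamai S. and Verd\'u S., IEEE Trans. Inf. Theory \textbf{57} (2011) 2371.
\bibitem{Eldan} Eldan R., Geom. Funct. Anal. \textbf{23} (2013) 532.
\bibitem{Petz} Petz D., Linear Algebra Appl. \textbf{244} (1996) 81.
\bibitem{Rubboli} Rubboli R., Regula B., Berta M., Lami L. and Tomamichel M., arXiv:2611.08254 (2026).
\bibitem{LK} Lazaridis T. and Karplus M., J. Chem. Phys. \textbf{105} (1996) 4294.
\end{thebibliography}

\end{document}
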